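\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Toric ideals of bidirected graphs]{Minimal generators of toric ideals of bidirected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13F65, 14M25, 05C22, 05C70, 68Q17}

\begin{abstract}
We describe the minimal binomials and the minimal systems of generators of the toric ideal of a bidirected graph, that is, of an integer matrix whose columns have $\ell_1$-norm at most two. For simple graphs we count the minimal systems, and we prove that generation by quadrics and uniqueness of the minimal system are both coNP-complete properties.
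\end{abstract}
\maketitle

\section{Introduction}

Let $A=(a_1,\dots,a_m)$ be a list of vectors of $\Z^n$, let $\N A$ be the semigroup that they generate and let $K$ be a field. Give the variable $x_i$ of $K[x_1,\dots,x_m]$ the degree $a_i$. By a \emph{binomial} we mean a difference of two distinct monomials of the same degree. The binomials generate the \emph{toric ideal} $I_A$, see \cite{St}, and its binomial generating sets are the Markov bases of algebraic statistics \cite{DS}. A \emph{minimal system} is a binomial generating set that is minimal under inclusion. A binomial is \emph{minimal} if it belongs to some minimal system, and \emph{indispensable} if, up to sign, it belongs to all of them.

When $A$ is the incidence matrix of a simple graph, $I_A$ is generated by the binomials of the even closed walks \cite{Vi}. Ohsugi and Hibi determined when it is generated by quadrics \cite{OH2} and studied when its minimal system is unique \cite{OH3}. Reyes, Tatakis and Thoma then characterized the walks that give minimal binomials \cite[Theorem 4.13]{RTT} and those that give indispensable ones \cite[Theorem 4.14]{RTT}. For directed graphs see \cite{GRV}. Both families are contained in the family of \emph{bidirected graphs}, or oriented signed graphs, whose incidence matrices are the integer matrices with columns of $\ell_1$-norm at most two. For these Csar \cite{Cs} found a generating set, and Huh, Kim and Park \cite{HKP} characterized the primitive binomials when the underlying graph is simple. We know of no description of the minimal binomials in this generality.

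The purpose of this article is to give one, together with the structure of all minimal systems. Theorem \ref{main} allows arbitrary signs, loops, half-edges, multiple edges and directed cycles. It decides the minimality of every binomial whose degree is not invertible in $\N A$. Invertible degrees arise only from directed cycles, and they were treated for all lattice ideals in \cite{CTV}. The theorem also shows that a minimal system has at most two elements in each reduced degree of norm three or four, and at most one in each reduced degree of larger norm. For a simple graph we obtain all the disconnected fibers explicitly, and the number of minimal systems is $3^\kappa2^\rho$, where $\kappa$ counts the subgraphs $K_4$ and $\rho$ counts certain $4$-cycles, see Theorem \ref{count}.

These results cannot be extended in two natural directions. First, once columns of norm three are allowed, the minimal systems of every positively graded toric ideal appear. Second, although a single binomial can be tested in polynomial time, a minimal system cannot be listed in time polynomial in the size of the input and the output unless $\mathrm P=\mathrm{NP}$, even for simple graphs. In fact both properties studied by Ohsugi and Hibi, quadratic generation and uniqueness, are coNP-complete, see Theorems \ref{quadrics} and \ref{unique}. In contrast, complete intersection graphs can be recognized in polynomial time \cite{BGR}. For hardness results on general matrices see \cite{CO}.

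Our conditions on chords are modeled on those of \cite{RTT}. We also rely on the structure of the edge-colored graphs in which all perfect matchings are monochromatic, which is due to Bogdanov \cite{Bo} and to Chandran and Gajjala \cite{CG}. Section 2 fixes the terminology and recalls how minimal systems are read from fibers. Section 3 proves the result on perfect matchings in the form that we need. Section 4 contains the main theorem, Section 5 specializes it to graphs, and Section 6 deals with complexity. We close with Remark \ref{three} on columns of norm three.

\section{Toric ideals of bidirected graphs}

Let $v_1,\dots,v_n$ be the standard basis of $\Z^n$, let $\|b\|=\sum|b_i|$ and let $P=\{0,\pm v_1,\dots,\pm v_n\}$. A \emph{bidirected graph} $G$ is a finite set $E$ of \emph{edges}, each with a degree $a_e\in\Z^n$ such that $\|a_e\|\le2$. We write $a_e=p+q$ with $p,q\in P$, taking $p=q=0$ if $a_e=0$, and we call $p,q$ the \emph{ends} of $e$. We use the edges as variables and write $I_G\subset K[E]$ for the toric ideal of $A=(a_e)_{e\in E}$. A \emph{graph} is the case in which all ends lie in $\{v_1,\dots,v_n\}$.

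An edge is a \emph{unit} if it divides a monomial of degree $0$. Let $U$ be the set of units and let $\Lambda=\N A\cap(-\N A)$. This is a group, and a monomial has its degree in $\Lambda$ exactly when all its variables are units. For a monomial $m$, let $\bar m$ be obtained by setting the units equal to $1$. For graphs, and whenever the grading is positive, we have $U=\emptyset$, $\Lambda=0$ and $\bar m=m$.

The \emph{fiber} of $b\in\N A$ is $\F_b=\{\bar m: \deg m=b\}$. It consists of all monomials in the nonunits with degree in $b+\Lambda$, so it depends only on that coset. Two of its elements are \emph{adjacent} if they have a common variable. We denote by $\beta_b$ the number of connected components of $\F_b$ minus one. A binomial $m-m'$ with degree in $b+\Lambda$ \emph{joins} the components of $\bar m$ and $\bar m'$.

The following criterion is due to Charalambous, Katsabekis and Thoma \cite[Theorems 2.6 and 2.7]{CKT} for positive gradings, and to Charalambous, Thoma and Vladoiu \cite[Section 4]{CTV} in general. We include a proof in our notation.

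\begin{proposition}\label{trees}
A set $S$ of binomials is a minimal system of $I_G$ if and only if
\begin{enumerate}
\item its elements with degree in $\Lambda$ minimally generate $I_U=I_G\cap K[U]$, and
\item for each coset $b+\Lambda\ne\Lambda$ with $b\in\N A$, its elements with degree in the coset join the components of $\F_b$ along a spanning tree.
\end{enumerate}
In particular, a binomial of degree $b\notin\Lambda$ is minimal if and only if it joins two different components, and every minimal system has $\beta_b$ elements with degree in $b+\Lambda$.
\end{proposition}

\begin{proof}
Let $\bar I$ and $\bar S$ be the images of $I_G$ and $S$ under $m\mapsto\bar m$. We claim that $S$ generates $I_G$ if and only if $S\cap K[U]$ generates $I_U$ and $\bar S$ generates $\bar I$. Necessity follows by substituting $0$ for the nonunits, and $1$ for the units, respectively. For sufficiency, note that two monomials of the same degree and with the same image are congruent modulo $I_UK[E]$. Suppose that $\bar m=\mu\bar m_1$ with $\pm(m_1-m_2)\in S$. Choose a monomial $\nu$ in the units such that $\nu\mu m_1$ has the degree of $m$. Then $m\equiv\nu\mu m_1\equiv\nu\mu m_2$ modulo $\langle S\rangle$. So every chain of moves by $\bar S$ in a fiber lifts to $K[E]$, and the claim follows.

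The grading of $K[E\setminus U]$ by $\Z^n/\Lambda$ is positive, so Nakayama's lemma applies to $\bar I$. Let $\mathfrak m$ be the ideal of the variables. In the degree $b+\Lambda$, the ideal $\bar I$ is spanned by the differences of elements of $\F_b$, and $\mathfrak m\bar I$ by the differences of adjacent elements. Hence $\bar S$ generates $\bar I$ exactly when it connects the components of every fiber. These conditions concern disjoint parts of $S$, and minimality gives (1) and (2).
\end{proof}

The ideal $I_U$ is a complete intersection, and its generating sets of least cardinality are described in \cite[Section 4.1]{CTV}. From now on we study the degrees outside $\Lambda$.

A \emph{strand} from $s\in P$ to $t\in P$ is a sequence of edges $e_1,\dots,e_r$, with $r\ge1$, in which $e_j$ has ends $p_j,q_j$ and
\[
p_1=s,\qquad p_{j+1}=-q_j\quad(1\le j<r),\qquad q_r=t.
\]
We also regard it as the monomial $e_1\cdots e_r$, of degree $s+t$. It is \emph{closed} if $s+t=0$. The balanced sections of \cite{HKP} are strands.

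Let $D$ be the digraph on $P$ that has the arcs $-p\to q$ and $-q\to p$ for each edge with ends $p,q$. This is the usual signed covering of $G$, with $0$ added. The strands from $s$ to $t$ are the directed walks of $D$ from $-s$ to $t$.

\begin{definition}
The \emph{terminals} of $b\in\Z^n$ are the members of the list that consists of $|b_i|$ copies of $\operatorname{sgn}(b_i)v_i$ for each $i$, together with one $0$ if $\|b\|$ is odd. Different copies count as different terminals. Their number is $2k$, where $k=\lceil\|b\|/2\rceil$.
\end{definition}

\begin{lemma}\label{strands}
Every monomial of degree $b$ is a product of closed strands and of $k$ further strands whose ends are the terminals of $b$, each terminal being used once.
\end{lemma}

\begin{proof}
List the edges of the monomial with their multiplicities. For each $i$, pair ends equal to $v_i$ with ends equal to $-v_i$ for as long as possible. The nonzero ends that remain are the nonzero terminals. The total number of ends is even, so the number of zero ends has the parity of $\|b\|$. Pair these too, leaving one if their number is odd. The pairing arranges the edges in closed chains and in open chains, and these are the required strands.
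\end{proof}

We note two consequences. If $s,t\in P$ and $s+t\neq0$, then $\F_{s+t}$ consists of the monomials $\bar\sigma$, where $\sigma$ is a strand from $s$ to $t$. Also, the case $b=0$ shows that the units are the edges on closed strands. A closed strand can be read in both directions, so an arc lies inside a strong component of $D$ exactly when its edge is a unit.

\section{Admissible cycles of graphs}

In this section $\Gamma$ is a simple graph with $2k\ge6$ vertices. Two perfect matchings are \emph{linked} if they are the first and last members of a sequence of perfect matchings in which consecutive members share an edge. We determine when two perfect matchings are not linked. Theorem \ref{matchings} is in essence \cite[Theorem 2]{CG}, where the $F_4$'s are called drums, and the bound of two classes is from \cite{Bo}. We give a short proof in the terminology of \cite{RTT}.

Let $C=(1,2,\dots,2k)$ be a Hamiltonian cycle of $\Gamma$. It is the union of the perfect matchings $M^+=\{\{1,2\},\{3,4\},\dots\}$ and $M^-=\{\{2,3\},\dots,\{2k,1\}\}$. Rotating the numbering may interchange them, and all our statements are symmetric in the two. An edge outside $C$ is a \emph{chord}. It is \emph{even} if its ends have different parity and \emph{odd} otherwise. Two odd chords \emph{cross effectively} if one has odd ends, the other has even ends, and the four ends alternate along $C$.

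\begin{definition}
An $F_4$ is a $4$-cycle made of two chords that cross effectively and two edges of $C$. After a rotation it is
\begin{equation}\label{normal}
Q=\{\{1,2\},\ \{j,j+1\},\ \{1,j\},\ \{2,j+1\}\},\qquad j\text{ odd}.
\end{equation}
Its \emph{sides} are $\{2,\dots,j\}$ and the complementary set. It is \emph{positive} or \emph{negative} according to whether its two edges on $C$ lie in $M^+$ or in $M^-$. To \emph{flip} $Q$ in a perfect matching $M$ that contains two of its edges is to pass to $M\triangle Q$.
\end{definition}

\begin{definition}\label{admissible}
The cycle $C$ is \emph{admissible} if
\begin{enumerate}
\item it has no even chord,
\item any two chords that cross effectively belong to an $F_4$, and
\item the only edges of $\Gamma$ between the sides of an $F_4$ are its own four edges.
\end{enumerate}
We then denote by $H^+$ the union of $M^+$ and the positive $F_4$'s, and by $H^-$ the union of $M^-$ and the negative ones.
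\end{definition}

\begin{proposition}\label{necessary}
If two perfect matchings $M^+,M^-$ are not linked, then their union is an admissible Hamiltonian cycle.
\end{proposition}

\begin{proof}
No perfect matching meets both $M^+$ and $M^-$. So the two are disjoint and their union consists of alternating cycles. If there were several, we could take $M^+$ on one and $M^-$ on the others. Hence the union is a Hamiltonian cycle $C$.

Suppose that $\{1,2j\}$ is an even chord, so $2\le j\le k-1$. Complete it to a perfect matching by edges of $M^-$ on $\{2,\dots,2j-1\}$ and edges of $M^+$ on $\{2j+1,\dots,2k\}$. Both sets are nonempty, a contradiction. This proves (1).

The ends of two chords that cross effectively cut $C$ into four arcs, each with an even number of inner vertices. Complete the two chords to a perfect matching by edges of $C$. It uses $M^+$ inside two opposite arcs and $M^-$ inside the other two. Therefore two opposite arcs have no inner vertices, and they form an $F_4$ with the chords. This proves (2).

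Let $Q$ be as in \eqref{normal} and let $N=M^+\triangle Q$. Since $k\ge3$, the matching $N$ meets $M^+$, so it is not linked to $M^-$. By the first two paragraphs, the cycle
\[
N\cup M^-=(1,j,j-1,\dots,2,j+1,\dots,2k)
\]
has no even chord. In this cycle the vertices $2,\dots,j$ have changed parity and the others have not. An edge outside $Q$ between the sides of $Q$ would be an odd chord of $C$, hence an even chord of the new cycle. This proves (3).
\end{proof}

\begin{theorem}\label{matchings}
Two perfect matchings $M^+,M^-$ of $\Gamma$ are not linked if and only if their union is an admissible Hamiltonian cycle. In that case:
\begin{enumerate}
\item different $F_4$'s of the same sign have no common vertex, and $H^+\cap H^-=\emptyset$;
\item every perfect matching is obtained from $M^+$ by flipping a set of positive $F_4$'s, or from $M^-$ by flipping a set of negative $F_4$'s;
\item there are exactly two classes of linked perfect matchings, and their unions are $H^+$ and $H^-$.
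\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{necessary} it suffices to prove (1)--(3) for an admissible cycle $C$.

An $F_4$ is determined by any two of its edges. This is clear if one of them is on $C$, and two chords could lie in both a positive and a negative $F_4$ only if $k=2$. Now each $F_4$ is an edge cut, and a cycle meets a cut in an even number of edges. So different $F_4$'s have no common edge. This gives (1), because a positive $F_4$ contains the edge of $M^+$ at each of its vertices, and likewise for negative ones.

We prove (2) by induction on the number of chords in a perfect matching $N$. If there are none, then $N=M^+$ or $N=M^-$. Otherwise choose a chord $f\in N$ and an arc of $C$ between its ends, so that the arc is as short as possible. We may assume that the arc is $1,\dots,j$, and then $j$ is odd. The set $\{2,\dots,j-1\}$ has more even than odd vertices. By the choice of $f$, the edges of $N$ inside this set are edges of $C$, and each covers one vertex of each parity. So $N$ matches an even vertex of the set to a vertex outside $\{1,\dots,j\}$. This edge is a chord. It is odd, so it crosses $f$ effectively, and the two chords belong to an $F_4$, say $Q$. The matching $N\triangle Q$ has fewer chords, so it is obtained by flips from, say, $M^+$. Its edges on $C$ then lie in $M^+$. Two of them are in $Q$, so $Q$ is positive and is not among the flipped $F_4$'s. Thus $N$ has the required form.

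A flip changes two of the $k\ge3$ edges, so it gives a linked matching. By (1), a matching contained in $H^+$ does not meet one contained in $H^-$. This proves (3).
\end{proof}

\section{Minimal binomials of bidirected graphs}

We attach a simple graph to each degree, so that the fiber is covered by its perfect matchings.

\begin{definition}
A degree $b\in\N A\setminus\Lambda$ is \emph{reduced} if no two of its terminals have their sum in $\Lambda$. Its \emph{terminal graph} $\Gamma_b$ has the terminals as vertices, and $s,t$ are adjacent if there is a strand from $s$ to $t$.
\end{definition}

If $\Lambda=0$, every nonzero degree is reduced. In general, if two terminals satisfy $s+t\in\Lambda$, then $b-s-t$ lies in the same coset and has smaller norm. So every coset $b+\Lambda\ne\Lambda$ contains a reduced degree.

Let $b$ be reduced. For a set $H$ of edges of $\Gamma_b$, let $\supp(H)$ be the set of nonunits of $G$ that lie on a strand from $s$ to $t$ for some $\{s,t\}\in H$. For a perfect matching $M$ put
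\[
\F(M)=\Big\{\prod_{\{s,t\}\in M}m_{st}\ :\ m_{st}\in\F_{s+t}\Big\}.
\]
Every factor $m_{st}$ is different from $1$, because $b$ is reduced. The variables that occur in $\F(M)$ are those of $\supp(M)$, and Lemma \ref{strands} gives
\begin{equation}\label{cover}
\F_b=\bigcup_M\F(M).
\end{equation}

\begin{proposition}\label{connected}
Let $b$ be reduced, with $2k\ge4$ terminals. Each set $\F(M)$ is connected. If $M$ and $M'$ share an edge, then $\F(M)\cup\F(M')$ is connected.
\end{proposition}

\begin{proof}
We can pass between two elements of $\F(M)$ by changing one factor at a time. At each step another factor, which is not $1$, is kept. If $\{s,t\}\in M\cap M'$, any $m_{st}\in\F_{s+t}$ divides an element of each set.
\end{proof}

Suppose next that $b$ has only two terminals $s,t$. Contract each strong component of $D$ to a point, and write $[p]$ for the image of $p$. The resulting digraph is acyclic, and its arcs are those of the nonunits. We have $[-s]\ne[t]$, since $b\notin\Lambda$. Let $D_b$ be the union of its directed paths from $[-s]$ to $[t]$. The elements of $\F_b$ are the products of the edges along these paths. Consider the equivalence relation on the arcs of $D_b$ generated by two rules: arcs of the same edge of $G$ are equivalent, and so are arcs with a common end other than $[-s]$ and $[t]$. We call its classes the \emph{branches} of $D_b$. Each path from $[-s]$ to $[t]$ lies in one branch.

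\begin{proposition}\label{branches}
Two paths from $[-s]$ to $[t]$ give monomials in the same component of $\F_b$ if and only if they lie in the same branch.
\end{proposition}

\begin{proof}
Paths whose monomials have a common variable contain arcs of the same edge, so they lie in the same branch. This proves one direction. For the other, assign to each arc of $D_b$ the component that contains all the monomials divisible by its edge. Arcs of the same edge receive the same component. Suppose that two arcs have a common end $x\ne[-s],[t]$, and take a path through each. The path that follows the first up to $x$, and the second after $x$, shares an arc with both. So the two arcs receive the same component.
\end{proof}

\begin{theorem}\label{main}
Let $G$ be a bidirected graph and let $b$ be a reduced degree with $2k$ terminals. Let $B=m^+-m^-$ be a binomial with degree in $b+\Lambda$, and choose any perfect matchings $M^+,M^-$ of $\Gamma_b$ with $\bar m^\pm\in\F(M^\pm)$.
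\begin{enumerate}
\item Let $k\ge3$. Then $B$ is minimal if and only if $M^+\cup M^-$ is an admissible Hamiltonian cycle of $\Gamma_b$ and
\[
\supp(H^+)\cap\supp(H^-)=\emptyset.
\]
In that case $\F_b$ has exactly two components $\F^+$ and $\F^-$, where $\F^\pm$ is the union of the sets $\F(M)$ over the matchings $M$ obtained from $M^\pm$ by flipping $F_4$'s of its sign. In particular $\beta_b\le1$ whenever $k\ge3$.
\item Let $k=2$. Form a graph on the at most three perfect matchings of $\Gamma_b$ by joining $M$ and $M'$ when $\supp(M)\cap\supp(M')\ne\emptyset$. Its components correspond to those of $\F_b$, so $\beta_b\le2$, and $B$ is minimal if and only if $M^+$ and $M^-$ lie in different components.
\item Let $k=1$. Then $\beta_b+1$ is the number of branches of $D_b$, and $B$ is minimal if and only if $\bar m^+$ and $\bar m^-$ come from different branches.
\end{enumerate}
\end{theorem}

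\begin{proof}
By Proposition \ref{trees}, $B$ is minimal exactly when $\bar m^+$ and $\bar m^-$ lie in different components of $\F_b$.

(1) If $B$ is minimal, then $M^+$ and $M^-$ are not linked, by Proposition \ref{connected}. So their union is an admissible Hamiltonian cycle, by Theorem \ref{matchings}. We may therefore assume this in both directions. By Theorem \ref{matchings} and \eqref{cover} we have $\F_b=\F^+\cup\F^-$, and both sets are connected by Proposition \ref{connected}. The variables that occur in $\F^\pm$ are those of $\supp(H^\pm)$. If some variable occurs in both sets, then $\F_b$ is connected and $B$ is not minimal. Otherwise $\F^+$ and $\F^-$ are the components and $B$ is minimal. Finally, if $\beta_b>0$, then there is a minimal binomial of degree $b$, so $\beta_b=1$.

(2) The sets $\F(M)$ are nonempty and connected, and they cover $\F_b$. An element of $\F(M)$ is equal or adjacent to an element of $\F(M')$ exactly when the two supports meet.

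(3) This is Proposition \ref{branches}.
\end{proof}

Together with Proposition \ref{trees}, the theorem gives all minimal systems. For a positive grading it also gives the indispensable binomials, which are the minimal ones whose fiber has two elements. The bounds on $\beta_b$ are attained by the hexagon and by $K_4$, and parallel edges show that there is no bound for $k=1$.

The graph $\Gamma_b$, the supports and the branches are determined by reachability in $D$. The same is true of the condition $s+t\in\Lambda$, which says that $[-s]=[t]$. When it holds, multiplying $B$ by a strand of degree $-s-t$ removes two terminals. The matchings $M^\pm$ come from the pairing in Lemma \ref{strands}. So the criterion can be checked in time polynomial in the size of $G$ and the number of factors of $m^+m^-$.

\begin{example}
The condition on supports in (1) does not follow from admissibility. Take the hexagon on $v_1,\dots,v_6$ and add five edges of degrees
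\[
v_1-v_7,\quad v_4-v_7,\quad v_7-v_8,\quad v_8+v_2,\quad v_8+v_5.
\]
There are no units. For $b=v_1+\dots+v_6$, the graph $\Gamma_b$ is the hexagon with the chords $\{1,5\}$ and $\{2,4\}$. These are odd and do not cross, so the hexagon is admissible. But the edge of degree $v_7-v_8$ lies on a strand from $v_1$ to $v_2$ and on one from $v_4$ to $v_5$. Hence the binomial of the hexagon is not minimal, although the hexagon has no chord in $G$.
\end{example}

\section{Minimal and indispensable binomials of graphs}

Let $G$ now be a graph, possibly with loops and multiple edges. There are no units, and every strand is a single edge. Let $w=(z_1,e_1,z_2,\dots,z_{2k},e_{2k},z_1)$ be a closed walk with $k\ge3$, and let
\[
B_w=e_1e_3\cdots e_{2k-1}-e_2e_4\cdots e_{2k}.
\]
Its degree is $b=z_1+\dots+z_{2k}$. So $\Gamma_b$ is the graph $\Gamma_w$ on the \emph{positions} $1,\dots,2k$, in which $i\ne j$ are adjacent when $G$ has an edge with ends $z_i,z_j$. It has the Hamiltonian cycle $C_w=(1,\dots,2k)$. We call $w$ \emph{admissible} if $C_w$ is admissible. Two positions $i\ne j$ are \emph{twins} if $z_i=z_j$.

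\begin{lemma}\label{twins}
Let $w$ be admissible and let $i,j$ be twins. The transposition of $i$ and $j$ preserves $H^+$ and $H^-$. Moreover, either $\{i,j\}\in M^+$, or $i$ and $j$ are opposite corners of a positive $F_4$. The same holds for $M^-$ and negative $F_4$'s. Consequently twins have different parity, and no vertex occurs more than twice in $w$.
\end{lemma}

\begin{proof}
The transposition $\tau$ is an automorphism of $\Gamma_w$. It changes at most two edges of a perfect matching $M$, so $\tau M$ is linked to $M$. The first claim now follows from Theorem \ref{matchings}(3). If $\{i,j\}\notin M^+$, then $M^+\triangle\tau M^+$ is a $4$-cycle with opposite corners $i,j$. By Theorem \ref{matchings} it is a positive $F_4$. In \eqref{normal}, opposite corners have different parity.
\end{proof}

\begin{theorem}\label{graphs}
The minimal binomials of $I_G$ whose terms have $k\ge3$ factors are exactly the binomials $B_w$ of the admissible walks of length $2k$.
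\end{theorem}

\begin{proof}
For a minimal binomial, Theorem \ref{main} gives an admissible Hamiltonian cycle of $\Gamma_b$. Reading the terminals and the factors of the two terms along it gives the walk. Conversely, let $w$ be admissible. Suppose that an edge of $G$ lies in the supports of both $f\in H^+$ and $f'\in H^-$. Then the ends of $f$ and the ends of $f'$ carry the same vertices of $G$, so a product of transpositions of twins takes $f$ to $f'$. This contradicts Lemma \ref{twins}. Hence the supports are disjoint and $B_w$ is minimal.
\end{proof}

For simple graphs this describes the same binomials as \cite[Theorem 4.13]{RTT}, but it needs no separate conditions on primitivity, sinks or bridges. It also makes precise the extension to loops and multiple edges that is indicated in \cite[Remark 4.17]{RTT}.

Let $G$ be simple. We call an $F_4$ of $C_w$ \emph{proper} if its corners carry four different vertices of $G$. For an admissible walk, twins are then not consecutive, so by Lemma \ref{twins} and Theorem \ref{matchings}(1) the corners of a proper $F_4$ have no twins at all.

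\begin{theorem}\label{count}
Let $G$ be a simple graph. The degrees $b$ with $\beta_b>0$ are the following.
\begin{enumerate}
\item The sums of four different vertices that span a $4$-cycle. The fiber consists of three pairwise coprime monomials if they induce $K_4$, and of two coprime monomials otherwise.
\item The degrees of the admissible walks $w$. The fiber has two components, with $2^p$ and $2^q$ monomials, where $p$ and $q$ are the numbers of positive and of negative proper $F_4$'s of $C_w$.
\end{enumerate}
So $\beta_b\le1$ unless $b$ is the sum of the vertices of a $K_4$. In case (2) there are, up to sign, exactly $2^{p+q}$ minimal binomials of degree $b$, and $B_w$ is indispensable if and only if $p=q=0$. Up to signs, $I_G$ has exactly
\[
3^\kappa\,2^\rho
\]
minimal systems, where $\kappa$ is the number of subgraphs $K_4$ and $\rho$ is the sum of $p+q$ over the degrees in (2).
\end{theorem}

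\begin{proof}
If $k=1$, or if $k=2$ and a terminal is repeated, the fiber has one element. For four different terminals it is the set of perfect matchings of the induced subgraph. This gives (1).

Let $k\ge3$ and apply Theorems \ref{graphs} and \ref{main}. Each $\F(M)$ is a single monomial. In an $F_4$ that is not proper, two opposite corners are twins, so flipping it does not change the monomial. Let $Q$ be a proper positive $F_4$ and let $z$ be the vertex at one of its corners. As $z$ occurs only once in $w$, each monomial of $\F^+$ has exactly one edge at $z$, and this edge tells whether $Q$ has been flipped. Hence $|\F^+|=2^p$, and likewise $|\F^-|=2^q$.

The remaining claims follow from Proposition \ref{trees}. There are three spanning trees for each $K_4$, one for every other degree in (1), and $2^{p+q}$ choices of a binomial in each degree in (2).
\end{proof}

\begin{example}
Let $w$ pass through $z,x,x',z,y,y'$, so that it traces two triangles with the common vertex $z$. The chords of $C_w$ are $\{1,3\}$, $\{2,4\}$, $\{1,5\}$ and $\{4,6\}$. They form one positive and one negative $F_4$, and neither is proper. Thus $B_w$ is indispensable. Adding the edge $xy$ creates the even chord $\{2,5\}$, and adding $xy'$ creates the chord $\{2,6\}$, which violates Definition \ref{admissible}(3). This is how the bridges of \cite{RTT} are excluded.

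In \cite[Example 4.16]{RTT} there is no $K_4$, and three degrees have $p+q=1$ while the others have no proper $F_4$. The formula gives the eight minimal systems found there.
\end{example}

\section{Complexity of minimal systems of graphs}

By Lemma \ref{twins}, an admissible walk in a graph with $n$ vertices has length at most $2n$, and admissibility is checked in polynomial time. By Theorem \ref{count}, generation by quadrics and uniqueness of the minimal system therefore belong to coNP for simple graphs. We prove that both are complete for this class.

The first reduction goes through paths with forbidden pairs, an idea from \cite{GMO}. Let $L$ be a simple graph with vertex set $X$ and edge set $Y$. Let $\Pi$ be a family of pairwise disjoint pairs of edges of $L$, such that the two edges in a pair have no common vertex. Define a simple graph $G(L,\Pi)$ on $X\cup Y$ as follows. The set $X$ is a clique, each $y\in Y$ is adjacent to its two ends in $X$, and $y,y'\in Y$ are adjacent when $\{y,y'\}\in\Pi$.

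\begin{proposition}\label{pairs}
The admissible walks of $G(L,\Pi)$ are exactly the subdivisions of the cycles of $L$ that contain no pair of $\Pi$.
\end{proposition}

\begin{proof}
The subdivision of such a cycle has length at least six, and its only chords are inside $X$. They are odd and their ends all have the same parity, so the walk is admissible.

Conversely, let $w$ be admissible, of length $2k\ge6$ and degree $b$. Suppose that it passes through both members of a pair $\{y,y'\}\in\Pi$. A monomial of degree $b$ that is not divisible by the edge $yy'$ is divisible by two edges $xy$ and $x'y'$, with $x,x'\in X$ and $x\ne x'$. Replacing them by $xx'$ and $yy'$ gives an adjacent monomial, since $k\ge3$. So $\F_b$ is connected, contrary to Theorem \ref{graphs}. Therefore $w$ contains no pair and has no edge inside $Y$. It follows that both terms of $B_w$ have the same number $h$ of factors inside $X$.

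Suppose that $h\ge1$. Let $\{i,i+1\}\in M^+$ and $\{j,j+1\}\in M^-$ correspond to edges inside $X$, so $i$ is odd and $j$ is even. Assume that they are not consecutive on $C_w$. Neither $\{i,j\}$ nor $\{i+1,j+1\}$ may be an even chord, and $X$ is a clique, so $z_i=z_j$ and $z_{i+1}=z_{j+1}$. Then the terms of $B_w$ have a common variable, which is impossible. Thus any two such edges are consecutive. If $h\ge2$, this forces $k=2$. So $h=1$.

After a rotation, $z_1,z_2,z_3\in X$, and the remaining vertices lie alternately in $Y$ and $X$. Since there is no even chord at position $2$, we have $z_5=z_7=\dots=z_{2k-1}=z_2$. Lemma \ref{twins} now gives $k=3$ and $z_1\ne z_3$. So $\{1,3\}$, $\{2,4\}$ and $\{2,6\}$ are chords. The first two belong to an $F_4$ with side $\{2,3\}$, and the third violates Definition \ref{admissible}(3).

Hence $h=0$ and $w$ alternates between $X$ and $Y$. Twins have different parity, so no vertex is repeated, and $w$ is the subdivision of a cycle of $L$.
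\end{proof}

\begin{theorem}\label{quadrics}
For connected simple graphs $G$, and even for those with normal edge ring:
\begin{enumerate}
\item deciding whether $I_G$ is generated by quadrics is coNP-complete;
\item computing the number $\mu(I_G)$ of minimal generators is $\#\mathrm P$-hard;
\item unless $\mathrm P=\mathrm{NP}$, no algorithm finds a minimal system of $I_G$ in time polynomial in the size of $G$ and $\mu(I_G)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take a formula in conjunctive normal form with clauses $c_1,\dots,c_r$, where $r\ge3$, each clause has at most three variables, and every variable occurs. Deciding whether it is satisfiable is NP-complete, and counting its satisfying assignments is $\#\mathrm P$-hard \cite{Va}.

Start with vertices $u_1,\dots,u_r$ and put $u_{r+1}=u_1$. For each $i$, and each assignment of the variables of $c_i$ that satisfies $c_i$, add a path of length $8r+2$ from $u_i$ to $u_{i+1}$ with new inner vertices. This is the graph $L$. For every two paths whose assignments disagree on a variable, put in $\Pi$ a pair that consists of one edge from each. We use only edges that avoid the $u_i$, and no edge twice. This is possible because there are at most $8r$ paths.

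A cycle of $L$ consists either of two paths with the same $i$, and then it contains a pair, or of one path for each $i$. So the cycles without a pair correspond bijectively to the satisfying assignments. Let $G=G(L,\Pi)$ and let $n$ be its number of vertices. Different cycles have different degrees. By Proposition \ref{pairs} and Theorem \ref{count},
\[
\mu(I_G)=\mu_2+\#\{\text{satisfying assignments}\},
\]
where the number $\mu_2\le n^4$ of quadratic generators is computed by inspecting all sets of four vertices. This proves (1) and (2).

For (3), run the supposed algorithm for the time that it is allowed when $\mu(I_G)\le n^4$. If it does not stop, the formula is satisfiable. If it stops, the degrees in its output decide the question.

Finally, $Y$ induces a matching together with isolated vertices, so every odd cycle of $G$ meets the clique $X$. Thus any two disjoint odd cycles are joined by an edge. For a connected graph this condition is equivalent to normality of the edge ring \cite{OH1,SVV}.
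\end{proof}

For the second reduction we need a bipartite version of a construction of Bienstock \cite{Bi}. Two paths are \emph{separated} if they have no common vertex and no edge joins them.

\begin{lemma}\label{separated}
From a formula in conjunctive normal form one can construct in polynomial time a bipartite graph $W$, with vertices $s_1,t_1$ of color $0$ and $s_2,t_2$ of color $1$, such that the formula is satisfiable if and only if $W$ has separated paths $R_1$ from $s_1$ to $t_1$ and $R_2$ from $s_2$ to $t_2$.
\end{lemma}

\begin{proof}
Let the variables be $x_1,\dots,x_N$ and the clauses $c_1,\dots,c_r$. Write $\bar\ell$ for the negation of a literal $\ell$. The graph has three parts.
\begin{itemize}
\item Take vertices $s_1=\alpha_1,\alpha_2,\dots,\alpha_{N+1}=t_1$. For both literals $\ell$ of $x_i$, add a vertex $p_\ell$ adjacent to $\alpha_i$ and $\alpha_{i+1}$.
\item Take a chain of \emph{cells} $(i,j)$, for $1\le i\le N$ and $1\le j\le r$, in lexicographic order. The entry of the first cell is $s_2$, and the exit of each cell is the entry of the next. For both literals $\ell$ of $x_i$, join the entry of $(i,j)$ to its exit by a path with inner vertices $f_{\ell,j},g_{\ell,j},h_{\ell,j}$. Join $f_{\ell,j}$ and $h_{\ell,j}$ to $p_{\bar\ell}$.
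\item Let $d_1$ be the last exit and take vertices $d_2,\dots,d_{r+1}=t_2$. For each literal $\ell$ of $c_j$, add a vertex $u_{\ell,j}$ adjacent to $d_j$, $d_{j+1}$, $p_{\bar\ell}$ and $g_{\bar\ell,j}$.
\end{itemize}
Giving color $0$ to the vertices $\alpha,f,h,u$ and color $1$ to the others shows that $W$ is bipartite. From a satisfying assignment we get separated paths by using only vertices indexed by true literals, besides the $\alpha_i$, the entries and the $d_j$.

Conversely, let $R_1,R_2$ be separated. Suppose by induction that, for some literals $\ell_1,\dots,\ell_{i-1}$, the path $R_1$ begins with $\alpha_1,p_{\ell_1},\dots,\alpha_i$, and $R_2$ begins by crossing the cells of $x_1,\dots,x_{i-1}$ along the paths of these literals. For $i>1$ the vertex $p_{\bar\ell_{i-1}}$ is adjacent to $R_2$. So $R_1$ continues to $p_\ell$ for a literal $\ell=\ell_i$ of $x_i$.

Now $p_{\bar\ell}$ and all the vertices $f_{\bar\ell,j}$, $h_{\bar\ell,j}$, $u_{\bar\ell,j}$ are adjacent to $R_1$. So is the unused vertex $h$ of the preceding cell, if there is one. This forces $R_2$ to cross the cells $(i,1),\dots,(i,r)$ along the paths of $\ell$. Then every neighbor of $p_\ell$ other than $\alpha_i$ and $\alpha_{i+1}$ is adjacent to $R_2$. Hence $R_1$ continues to $\alpha_{i+1}$, which completes the induction.

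After $d_1$, the path $R_2$ cannot use a vertex $\alpha,p,f$ or $h$, since each of these is already used or is adjacent to $R_1$. It cannot use a vertex $g$ either, since such a vertex has at most one other neighbor. So for each $j$ it passes through some $u_{\ell,j}$. Then $p_{\bar\ell}\notin R_1$, so $\ell$ is one of $\ell_1,\dots,\ell_N$. These literals therefore satisfy every clause.
\end{proof}

\begin{theorem}\label{unique}
Deciding whether the toric ideal of a simple graph has a unique minimal system, up to signs, is coNP-complete.
\end{theorem}

\begin{proof}
Take $W$ from Lemma \ref{separated} and add a $4$-cycle $Q=(y_1,y_2,y_3,y_4)$ with colors $0,1,0,1$. Join $y_1$ to $s_1$ and $y_2$ to $s_2$ by new paths of length three. Join $y_3$ to $t_1$ and $y_4$ to $t_2$ by new paths of length two. Call the resulting graph $G$. Color the new inner vertices so that exactly two edges are monochromatic, namely the first edges of the new paths at $y_1$ and $y_2$. A cycle that is different from $Q$ and is not contained in $W$ uses two of the new paths, so its length is at least five. In particular $G$ has no $K_4$. By Theorem \ref{count}, uniqueness fails exactly when some admissible walk has a proper $F_4$. We show that this happens exactly when the separated paths exist.

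If they exist, we may take them to be induced. They extend to odd paths from $y_1$ to $y_3$ and from $y_2$ to $y_4$. Together with $y_1y_2$ and $y_3y_4$, these form an even cycle whose only chords are $y_1y_4$ and $y_2y_3$. It is admissible and $Q$ is a proper $F_4$.

Conversely, let $Q'$ be a proper $F_4$ of an admissible walk. Its sides give two walks $w_1,w_2$ of odd length, each of which joins two opposite corners. By Definition \ref{admissible}(3), only the edges of $Q'$ join $w_1$ to $w_2$. They also have no common vertex. Indeed, if positions $i,j$ on different sides were twins, then a neighbor of $i$ on its own side would be adjacent to $j$. So $j$ would be a corner, but corners have no twins.

No $4$-cycle of $G$ contains a monochromatic edge, so opposite corners of $Q'$ have the same color. Hence each of the odd walks $w_1,w_2$ contains a monochromatic edge. Being disjoint, one passes through $y_1$ and the other through $y_2$. Therefore $y_1y_2$ is an edge of $Q'$, and $Q'=Q$. The walks then join $y_1$ to $y_3$ and $y_2$ to $y_4$, and they contain the required separated paths.
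\end{proof}

\begin{remark}\label{three}
The bound two on the norm of the columns cannot be raised. The estimate $\beta_b\le1$ of Theorem \ref{main}(1) already fails for the twenty $0/1$ vectors of norm three in $\Z^6$, where the fiber of $(1,\dots,1)$ consists of ten pairwise coprime monomials.

More generally, let $A$ be any configuration with a positive grading. Write each column as $a_i=p_1+\dots+p_r$ with $p_j\in P$. Take new basis vectors $y_1,\dots,y_{r-1}$ for this column, put $y_0=y_r=0$, and replace $a_i$ by the $r$ columns $p_j+y_j-y_{j-1}$. They have norm at most three, and the new rows force every integer relation to have equal coefficients on them. So the binomials with coprime terms in the new toric ideal are exactly the images of those in $I_A$ under the substitution $x_i\mapsto x_{i1}\cdots x_{ir}$. The new polynomial ring is free over the image of the old one. Hence the substitution gives a bijection between the minimal systems of the two ideals. This is an instance of the stable bouquets of Petrovi\'c, Thoma and Vladoiu \cite{PTV}. A description of the minimal systems for columns of norm three would therefore describe them for all positively graded toric ideals.
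\end{remark}

\begin{thebibliography}{99}

\bibitem{BGR} I. Bermejo, I. Garc\'ia-Marco and E. Reyes, \emph{Graphs and complete intersection toric ideals}, J. Algebra Appl. 14 (2015); arXiv:1210.1950.

\bibitem{Bi} D. Bienstock, \emph{On the complexity of testing for odd holes and induced odd paths}, Discrete Math. 90 (1991), 85--92.

\bibitem{Bo} I. Bogdanov, answer to \emph{Graphs with only disjoint perfect matchings}, MathOverflow, 2017; stated as Theorem 1 in \cite{CG}.

\bibitem{CG} L. S. Chandran and R. Gajjala, \emph{Edge-coloured graphs with only monochromatic perfect matchings and their connection to quantum physics}, arXiv:2202.05562.

\bibitem{CKT} H. Charalambous, A. Katsabekis and A. Thoma, \emph{Minimal systems of binomial generators and the indispensable complex of a toric ideal}, Proc. Amer. Math. Soc. 135 (2007), 3443--3451.

\bibitem{CTV} H. Charalambous, A. Thoma and M. Vladoiu, \emph{Minimal generating sets of lattice ideals}, Collect. Math. 68 (2017); arXiv:1303.2303.

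\bibitem{CO} D. Cifuentes and S. Onn, \emph{On the complexity of toric ideals}, arXiv:1902.01484.

\bibitem{Cs} S. A. Csar, \emph{Root and weight semigroup rings for signed posets}, Ph.D. thesis, University of Minnesota, 2014; arXiv:2311.06387.

\bibitem{DS} P. Diaconis and B. Sturmfels, \emph{Algebraic algorithms for sampling from conditional distributions}, Ann. Statist. 26 (1998), 363--397.

\bibitem{GMO} H. N. Gabow, S. N. Maheshwari and L. J. Osterweil, \emph{On two problems in the generation of program test paths}, IEEE Trans. Software Eng. 2 (1976), 227--231.

\bibitem{GRV} I. Gitler, E. Reyes and R. H. Villarreal, \emph{Ring graphs and complete intersection toric ideals}, Discrete Math. 310 (2010), 430--441.

\bibitem{HKP} J. Huh, S. Kim and B. Park, \emph{On toric ideals arising from signed graphs}, arXiv:1810.02082.

\bibitem{OH1} H. Ohsugi and T. Hibi, \emph{Normal polytopes arising from finite graphs}, J. Algebra 207 (1998), 409--426.

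\bibitem{OH2} H. Ohsugi and T. Hibi, \emph{Toric ideals generated by quadratic binomials}, J. Algebra 218 (1999), 509--527.

\bibitem{OH3} H. Ohsugi and T. Hibi, \emph{Indispensable binomials of finite graphs}, J. Algebra Appl. 4 (2005), 421--434.

\bibitem{PTV} S. Petrovi\'c, A. Thoma and M. Vladoiu, \emph{Bouquet algebra of toric ideals}, J. Algebra 512 (2018), 493--525.

\bibitem{RTT} E. Reyes, Ch. Tatakis and A. Thoma, \emph{Minimal generators of toric ideals of graphs}, Adv. in Appl. Math. 48 (2012), 64--78; arXiv:1002.2045.

\bibitem{SVV} A. Simis, W. V. Vasconcelos and R. H. Villarreal, \emph{The integral closure of subrings associated to graphs}, J. Algebra 199 (1998), 281--289.

\bibitem{St} B. Sturmfels, \emph{Gr\"obner Bases and Convex Polytopes}, University Lecture Series 8, Amer. Math. Soc., 1996.

\bibitem{Va} L. G. Valiant, \emph{The complexity of enumeration and reliability problems}, SIAM J. Comput. 8 (1979), 410--421.

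\bibitem{Vi} R. H. Villarreal, \emph{Rees algebras of edge ideals}, Comm. Algebra 23 (1995), 3513--3524.

\end{thebibliography}

\end{document}
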